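\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Hset}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Complex zeros of Hermite Wronskians]{The shape of the zero set of the Wronskian of an arbitrary sequence of Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oscillation theory counts the real zeros of a Wronskian of Hermite polynomials. Felder, Hemery and Veselov asked how its complex zeros are related to the Young diagram that labels it. We prove that, for every partition, all the zeros lie within an absolute constant of an explicit region, obtained from the boundary of the diagram by an integration of order one half. The region is asymptotically optimal for every convex limit shape. If the shape is also nowhere analytic, the zeros trace out the whole boundary of the region, and they determine the shape.
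\end{abstract}
\maketitle

\section{Introduction and main results}

The harmonic oscillator
\[
-\varphi''+\tfrac14x^2\varphi=E\varphi
\]
has eigenvalues $n+\frac12$ and eigenfunctions $\varphi_n=e^{-x^2/4}\He_n(x)$, where $\He_n(x)=2^{-n/2}H_n(x/\sqrt2)$ is the monic Hermite polynomial. Given a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell\ge1)$, put
\[
K=\{\lambda_j+\ell-j:\ 1\le j\le\ell\},\qquad h=\lambda_1+\ell,\qquad \He_\lambda=\Wr[\He_k:\ k\in K].
\]
The polynomial $\He_\lambda$ has degree $|\lambda|$, and its zeros are the poles of the potential
\begin{equation}\label{eq:V}
V_\lambda=\tfrac14x^2+\ell-2(\log \He_\lambda)''
\end{equation}
produced by the Darboux--Crum transformation \cite{Crum} with seeds $\varphi_k$, $k\in K$. Up to normalization, these are all the rational monodromy-free potentials of quadratic growth \cite{Oblomkov}. The same Wronskians give the exceptional Hermite polynomials \cite{GGM} and the rational solutions of the fourth Painlev\'e equation \cite{Clarkson}.

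The real zeros are governed by oscillation theory. Krein \cite{Krein} and Adler \cite{Adler} determined when there are none, and the following count was obtained in \cite{GFGU}, together with a variant for even potentials.

\begin{thm}[Garc\'ia-Ferrero and G\'omez-Ullate]
If the eigenfunctions of a Schr\"odinger operator with discrete spectrum are non-degenerate in the sense of \cite{GFGU}, then the Wronskian of those with indices in $K$ has $\lambda_1-\lambda_2+\lambda_3-\cdots$ real zeros.
\end{thm}

For a large diagram this usually accounts for a small fraction of the zeros. Clarkson \cite{Clarkson} found numerically that the complex ones form regular patterns. Felder, Hemery and Veselov \cite{FHV} asked how the pattern depends on the geometry of the Young diagram. They observed that for doubled partitions it resembles the diagram reflected in the four quadrants. They also pointed out that no simple rule can hold in general, since all the zeros of the staircase $(\ell,\ell-1,\dots,1)$ are at the origin.

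Asymptotic results are known for special families: two-term Wronskians \cite{FHV}, a fixed diagram with one growing row \cite{KM}, rectangles \cite{Buckingham,MR}, and the Okamoto partitions \cite{BM}. The last two cases rely on the Painlev\'e equation. Grosu and Grosu \cite{GG} bounded the real and the purely imaginary zeros for every $\lambda$, and all the zeros when $\ell=2$.

In this paper we treat all partitions at once. Walk along the rim of the Young diagram from its lower left corner to its upper right corner, and number the unit steps $0,\dots,h-1$. The vertical steps are those with numbers in $K$. The \emph{profile} of $\lambda$ is the indicator function $\sigma_\lambda$ of $\bigcup_{k\in K}[k,k+1)$.

\begin{definition}
For a measurable function $\sigma:[0,h]\to[0,1]$ and $0\le v\le h$, let
\begin{equation}\label{eq:ab}
a(v)=\int_0^v\frac{1-\sigma(s)}{\sqrt{v-s}}\,ds,\qquad b(v)=\int_v^h\frac{\sigma(s)}{\sqrt{s-v}}\,ds,
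\end{equation}
and let $a^*(v)=\max_{[0,v]}a$ and $b^*(v)=\max_{[v,h]}b$. The \emph{Abel diagram} of $\sigma$ is
\[
\cD_\sigma=\bigcup_{0\le v\le h}\{x\in\Cset:\ |\Re x|\le a^*(v),\ |\Im x|\le b^*(v)\}.
\]
We write $\cD_\lambda$ when $\sigma=\sigma_\lambda$.
\end{definition}

If the square roots were erased from \eqref{eq:ab}, then $\cD_\lambda$ would be exactly the Young diagram reflected in the four quadrants. Our main result says that the picture of \cite{FHV} becomes a bound for all partitions once the square roots are included.

\begin{thm}[Main theorem]\label{thm:main}
There is an absolute constant $C$ such that, for every partition $\lambda$, every complex zero of $\He_\lambda$ lies within distance $C$ of $\cD_\lambda$.
\end{thm}

\begin{remark}
The region $\cD_\lambda$ has diameter of order $\sqrt h$ and need not be convex. The error term is independent of the size and the shape of $\lambda$, and no non-degeneracy is assumed.
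\end{remark}

A cruder bound can be read directly from the boxes.

\begin{cor}\label{cor:box}
For every zero $x$ of $\He_\lambda$ there is a box of $\lambda$, in row $i$ and column $j$, such that $|\Re x|\le2\sqrt j+C$ and $|\Im x|\le 2\sqrt i+C$.
\end{cor}

Our second theorem concerns sharpness. We say that partitions $\lambda^{(N)}$ with $h_N\to\infty$ have \emph{limit profile} $\sigma:[0,1]\to[0,1]$ if $\sigma_{\lambda^{(N)}}(h_N\,\cdot)\to\sigma$ weakly. This means that their rims, scaled by $1/h_N$, converge. The limiting rim is a convex curve, as for the usual models of random partitions, when $\sigma$ is non-increasing.

\begin{thm}\label{thm:limit}
Let $\lambda^{(N)}$ have limit profile $\sigma$, and let $Z_N$ be the zero set of $\He_{\lambda^{(N)}}$ divided by $\sqrt{h_N}$.
\begin{enumerate}
\item[i)] We have $\max_{z\in Z_N}\dist(z,\cD_\sigma)\to0$.
\item[ii)] Suppose that $\sigma$ is non-increasing, and that on no interval does it agree a.e.\ with a real analytic function. Then $\dist(z,Z_N)\to0$ for every $z\in\partial\cD_\sigma$.
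\item[iii)] For every non-increasing $\sigma$, the conclusion of ii) holds for some sequence with limit profile $\sigma$.
\end{enumerate}
\end{thm}

In case ii) the outline of the zeros therefore converges to the curve $\pm a(v)\pm\ii b(v)$, whatever the fine structure of the partitions, and this curve determines $\sigma$ (Remark \ref{rem:inverse}). Some hypothesis is needed in ii). For $\sigma=\frac12$ the region $\cD_\sigma$ is the unit disc. By iii) there are nearly triangular diagrams whose zeros trace out the whole circle, while those of the exact staircase stay at the centre.

We do not compute the constant $C$, and we do not describe the zeros inside $\cD_\lambda$. For profiles that are not non-increasing the region can be larger than necessary, as it is for rectangles \cite{Buckingham,MR}.

The proof fixes $x$ and works in the plane of the energy. A zero of $\He_\lambda$ gives a nontrivial solution of a homogeneous jump problem on three arcs. We show that no such solution exists if the jumps are contractions, and then we find suitable arcs. The main point is that the arcs can be chosen without knowing the partition, apart from two parameters. Three ingredients are adapted from earlier work. The normalization is a $g$-function in the sense of Deift, Venakides and Zhou \cite{DVZ}, and Abel transforms play a similar role in Lax--Levermore theory \cite{LL}. Vanishing lemmas are a standard tool for Riemann--Hilbert problems \cite{Zhou}. Operator norm bounds were used by Bertola \cite{Bertola} to find pole-free regions for Painlev\'e II.

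\section{Zeros of Wronskians of eigenfunctions of the harmonic oscillator}

This section contains the proof of Theorem \ref{thm:main}. Unless we say otherwise, $c$, $C$ and implied constants are positive and absolute. The open upper half-plane is $\Hset$. On $\mathcal S=\Cset\setminus[0,\infty)$ we use the square root with positive imaginary part, and we define
\begin{equation}\label{eq:Phi}
\Phi(u)=2\sqrt u-\int_0^h\frac{\sigma(v)\,dv}{\sqrt{u-v}},\qquad u\in\mathcal S.
\end{equation}
In this section $\sigma=\sigma_\lambda$. We have $\Phi(\bar u)=-\overline{\Phi(u)}$ and
\[
|\Phi'(u)|\le|u|^{-1/2}+\tfrac12\int_\Rset|u-v|^{-3/2}\,dv\le C|\Im u|^{-1/2}.
\]
Hence $\Phi$ extends continuously to each of the closed upper and lower half-planes, and in each of them
\begin{equation}\label{eq:holder}
|\Phi(u)-\Phi(u')|\le C|u-u'|^{1/2}.
\end{equation}
The boundary value $\Phi(v+\ii0)$ equals $a(v)+\ii b(v)$ on $[0,h]$. It is purely imaginary for $v\le0$ and real for $v\ge h$.

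Suppose that $x=\Phi(U)$ with $U\in\mathcal S$. We parametrize the energy by $\kappa$, and write
\[
E=U-\kappa^2,\qquad \kappa_v=\sqrt{U-v}\quad(v\ge0).
\]
For small $\kappa$ put
\begin{equation}\label{eq:Theta}
\Theta(\kappa)=\int_0^\kappa\big(x-\Phi(E+t^2)\big)\,dt .
\end{equation}
Carrying out the integration gives
\begin{equation}\label{eq:Theta2}
2\Theta(\kappa)=2(x-\sqrt U)\kappa-E\log\frac{\sqrt U+\kappa}{\sqrt U-\kappa}+\int_0^h\sigma(v)\log\frac{\kappa_v+\kappa}{\kappa_v-\kappa}\,dv .
\end{equation}
So $\Theta$ continues analytically to the simply connected domain $\{\kappa:E\in\mathcal S\}$, which is the complement of the two curves $\pm\{\kappa_v:v\ge0\}$.

\begin{definition}
A \emph{tripod} is a union $\Sigma$ of three piecewise analytic simple arcs from $0$ to $\infty$, disjoint except at $0$, with $\Sigma\cap(-\Sigma)=\{0\}$. It is \emph{$(A,L)$-admissible} for $U$ if the following hold for some $r>0$.
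\begin{enumerate}
\item[(T1)] The length of $\Sigma$ in any disc is at most $A$ times the radius. On $|\kappa|<4r$ there is an odd analytic function $\chi$ with $|\chi'-1|\le\frac1{10}$, such that the part of $\Sigma$ in this disc is $\chi^{-1}(Y)$. Here $Y$ is a union of three rays from $0$ at equal angles.
\item[(T2)] We have $\dist(E,[0,\infty))\ge1$ on $\Sigma$ and on $|\kappa|\le4r$. The limiting directions of the arcs are $(\frac\pi2,\pi,\frac{7\pi}4)$ or $(\frac\pi2,\frac{7\pi}6,\frac{11\pi}6)$, and $\Im E$ is bounded on those with direction $\frac\pi2$ or $\pi$.
\item[(T3)] On $\Sigma$ we have $\Re\Theta(\kappa)\le-L\min(|\kappa/r|^3,|\kappa/r|)$.
\end{enumerate}
\end{definition}

\subsection{A vanishing lemma}

We begin with straight rays. The operator that appears has norm exactly one, so we need a remainder term in the norm inequality.

\begin{lem}\label{lem:mellin}
Let $Y$ be as in \textup{(T1)}, oriented outwards. For $f\in L^2(Y)$ and $\zeta\in Y$, put
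\[
g(\zeta)=\frac1{2\pi\ii}\int_Y\frac{f(\zeta')\,d\zeta'}{\zeta'+\zeta},\qquad \Delta=\|f\|_2^2-\|e^{-|\zeta|^3}g\|_2^2 .
\]
Then $\Delta\ge0$, and $|g(\zeta)|^2\le C\Delta\,(1+|\log|\zeta||)/|\zeta|$ on $Y$.
\end{lem}

\begin{proof}
After a rotation, $Y$ contains the positive axis. The space $L^2(Y)$ is the orthogonal sum of the subspaces on which $f(e^{2\pi\ii/3}\zeta)=e^{2\pi\ii q/3}f(\zeta)$, for $q=0,1,2$. The map $f\mapsto g$ preserves each of them, and there
\[
g(\rho)=\frac{3(-1)^q}{2\pi\ii}\int_0^\infty\frac{\rho^qs^{2-q}}{\rho^3+s^3}f(s)\,ds,\qquad\rho>0 .
\]
This Mellin convolution multiplies $\rho^{-1/2-\ii\tau}$ by $(-1)^q/\big(2\ii\sin\frac\pi3(q+\frac12+\ii\tau)\big)$. We have
\[
\big|2\sin\tfrac\pi3(q+\tfrac12+\ii\tau)\big|^2=4\sin^2\tfrac{(2q+1)\pi}6+4\sinh^2\tfrac{\pi\tau}3\ge1+4\tau^2 .
\]
Let $\tilde g(y)\in\Cset^3$ be $e^{y/2}$ times the vector of values of $g$ at $|\zeta|=e^y$. Plancherel's theorem gives $\|f\|_2^2\ge\|\tilde g\|_2^2+4\|\tilde g'\|_2^2$, and therefore
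\[
\Delta\ge4\int_\Rset|\tilde g'|^2+\frac12\int_0^\infty|\tilde g|^2 .
\]
Thus $|\tilde g|^2\le2\Delta$ somewhere in $[0,1]$. By the Cauchy--Schwarz inequality, $|\tilde g(y)|^2\le C\Delta(1+|y|)$ for all $y$.
\end{proof}

To pass to curved arcs we use David's theorem \cite{David}. It states that, on a curve whose length in every disc is at most $A$ times the radius, the Cauchy singular integral is bounded in $L^2$ by a constant depending only on $A$. Apply it to the union of an arc of $\Sigma$ and an arc of $-\Sigma$. It shows that under (T1) the Cauchy integral is bounded from $L^2(\Sigma)$ to $L^2(-\Sigma)$, with a bound depending only on $A$.

\begin{lem}\label{lem:vanish}
For every $A$ there is $L_0(A)$ with the following property. Let $\Sigma$ be a tripod satisfying \textup{(T1)} with $r=1$. Let $F$ be bounded and analytic off $\Sigma$, with continuous boundary values $F_\pm$ on $\Sigma\setminus\{0\}$, and $F=O(1/\kappa)$ at infinity. If $L\ge L_0(A)$ and
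\begin{equation}\label{eq:jump}
|F_+(\kappa)-F_-(\kappa)|\le e^{2|\kappa|-2L\min(|\kappa|^3,|\kappa|)}\,|F(-\kappa)|,\qquad\kappa\in\Sigma\setminus\{0\},
\end{equation}
then $F=0$.
\end{lem}

\begin{proof}
In this proof constants may depend on $A$. The function $F$ is the Cauchy integral of its jump $\phi=F_+-F_-$. Let $\Sigma'$ be the part of $\Sigma$ in the unit disc and $\Sigma''$ the rest. Put
\[
I=\|\phi\|_{L^1(\Sigma')},\qquad J=\|F\|_{L^2(-\Sigma'')}<\infty .
\]
Since $\chi$ is odd and bi-Lipschitz,
\begin{equation}\label{eq:sep}
|\kappa'+\kappa''|\ge c|\kappa''|\qquad(\kappa'\in\Sigma',\ \kappa''\in\Sigma'').
\end{equation}
For $L\ge2$ the exponential in \eqref{eq:jump} is at most $e^{-L|\kappa|}$ on $\Sigma''$. So \eqref{eq:sep} and David's theorem give $J\le CI+Ce^{-L}J$. For large $L$ it follows that
\begin{equation}\label{eq:far}
\|\phi\|_{L^1(\Sigma'')}\le CJ\le CI .
\end{equation}

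Now put $\varepsilon=L^{-1/3}$ and $\zeta=\chi(\kappa)/\varepsilon$. Define $f(\zeta)=\phi(\kappa)$ for $\kappa\in\Sigma'$, and $f=0$ on the rest of $Y$. Then $I\le C\varepsilon\|f\|_1$. Let $g$ and $\Delta$ be as in Lemma \ref{lem:mellin}. The kernel
\[
\frac{\chi'(\kappa')}{\chi(\kappa')+\chi(\kappa)}-\frac1{\kappa'+\kappa}=\partial_{\kappa'}\log\frac{\chi(\kappa')-\chi(-\kappa)}{\kappa'+\kappa}
\]
is bounded for $|\kappa|,|\kappa'|\le1$, by Cauchy's estimate. Together with \eqref{eq:sep} and \eqref{eq:far}, this gives $F(-\kappa)=g(\zeta)+O(I)$ on $\Sigma'$. Hence \eqref{eq:jump} implies
\begin{equation}\label{eq:feta}
|f|\le\eta\,\big(|g|+C\varepsilon\|f\|_1\big),\qquad \eta=e^{3\varepsilon|\zeta|-|\zeta|^3}.
\end{equation}

Integrate \eqref{eq:feta} and use Lemma \ref{lem:mellin}. This gives $\|f\|_1\le C\sqrt\Delta+C\varepsilon\|f\|_1$, so $\|f\|_1\le C\sqrt\Delta$ for small $\varepsilon$. Next integrate the square of \eqref{eq:feta}. Since $\eta^2-e^{-2|\zeta|^3}\le6\varepsilon|\zeta|\eta^2$, we obtain
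\[
\Delta\le6\varepsilon\int_Y|\zeta|\eta^2|g|^2+C\varepsilon\|f\|_1\int_Y\eta^2|g|+C\varepsilon^2\|f\|_1^2\le C\varepsilon\Delta .
\]
For small $\varepsilon$ this forces $\Delta=0$. Then $f=0$, and $\phi=0$ by \eqref{eq:far}.
\end{proof}

\subsection{The jump problem attached to a zero}

Let $\psi(E,z)=D_{E-1/2}(z)$ be the parabolic cylinder function. It is entire in both variables, and $\psi(n+\frac12,\cdot)=\varphi_n$. We use the following facts from \cite[\S\S8.2, 8.4]{HTF}:
\begin{gather}
\psi(E,z)=e^{\ii\pi(E-1/2)}\psi(E,-z)+\frac{\sqrt{2\pi}\,e^{\ii\pi(E+1/2)/2}}{\Gamma(\frac12-E)}\,\psi(-E,-\ii z),\label{eq:con1}\\
\psi(E,z)=\frac{\Gamma(E+\frac12)}{\sqrt{2\pi}}\sum_\pm e^{\pm\ii\pi(E-1/2)/2}\,\psi(-E,\pm\ii z),\label{eq:con2}\\
\partial_z\psi(E,z)=\tfrac z2\psi(E,z)-\psi(E+1,z),\label{eq:ladder}
\end{gather}
and, for fixed $z$ and $\nu\to\infty$ with $\Re\nu\le0$,
\begin{equation}\label{eq:cherry}
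D_\nu(z)\sim2^{-1/2}\exp\big(\tfrac\nu2\log(-\nu)-\tfrac\nu2-z(-\nu)^{1/2}\big)
\end{equation}
with principal branches.

Estimates as $\kappa\to\infty$ will be used only qualitatively. Their constants may depend on all the fixed data.

\begin{lem}\label{lem:growth}
Fix $U,z\in\Cset$ and an integer $s\ge0$, and let $E=U-\kappa^2$. As $\kappa\to\infty$,
\[
\partial_z^s\psi(E,z)=O\big(|\kappa|^{s-1/2}\,|e^{E\log\kappa-E/2-z\kappa}|\big)
\]
in every closed subsector of $|\arg\kappa|<\frac\pi2$. If $\pm\Im z\ge0$, the estimate also holds for $0\le\pm\arg\kappa\le\frac\pi2+O(|\kappa|^{-2})$.
\end{lem}

\begin{proof}
By \eqref{eq:ladder}, and since $U$ is arbitrary, it suffices to take $s=0$. For $\Re E\le\frac12$ the claim follows from \eqref{eq:cherry}. Let $\Re E>\frac12$. By conjugation we may assume $\arg\kappa>0$. Apply \eqref{eq:cherry} and Stirling's formula to \eqref{eq:con2}. The term with the upper sign has the stated size. The ratio of the other term to it has the order of
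\[
|e^{-\ii\pi E+2z\kappa}|\asymp\exp\big(-2\Re\kappa\,(\pi\Im\kappa-\Re z)-2\Im z\Im\kappa\big),
\]
which is bounded in both of the stated ranges.
\end{proof}

The next lemma provides the function by which we normalize. For $n\ge0$, define the error of the midpoint rule
\[
e_n(\kappa)=\log(\kappa+\kappa_{n+1/2})-\int_n^{n+1}\log(\kappa+\kappa_v)\,dv,
\]
using any branch of the logarithm that is continuous in $v$. Off the curve $\{-\kappa_v:v\ge0\}$, put
\[
G_0(\kappa)=\exp\Big(E\log(\kappa+\sqrt U)+(\sqrt U-x)\kappa-\frac E2+\sum_{n\ge0}e_n(\kappa)\Big),
\]
where the logarithm is principal at $\kappa=0$. Finally, let
\[
G(\kappa)=G_0(\kappa)\prod_{k\in K}(\kappa-\kappa_{k+1/2}).
\]

\begin{lem}\label{lem:G}
\begin{enumerate}
\item[i)] $G_0$ extends to an entire function whose only zeros are simple zeros at $-\kappa_{n+1/2}$, $n\ge0$. It satisfies
\begin{equation}\label{eq:GG}
G_0(\kappa)G_0(-\kappa)=\sqrt{2\pi}\,e^{\ii\pi E}/\Gamma(\tfrac12-E).
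\end{equation}
\item[ii)] $|G_0(\kappa)|\asymp|e^{E\log\kappa-E/2-x\kappa}|$ as $\kappa\to\infty$ with $-\frac\pi3\le\arg\kappa\le\frac{4\pi}3$.
\item[iii)] Under \textup{(T2)}, $|G(-\kappa)/G(\kappa)|\le\exp(2\Re\Theta(\kappa)+2|\kappa|/r)$ on $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $P_v=|\kappa_v(\kappa+\kappa_v)|$. Two differentiations of $\log(\kappa+\kappa_v)$ in $v$ give
\begin{equation}\label{eq:en}
|e_n(\kappa)|\le\frac18\int_n^{n+1}\Big(\frac1{4|U-v|P_v}+\frac1{4P_v^2}\Big)dv .
\end{equation}
If $|\kappa|\ge2|\kappa_v|$, then $P_v\ge|U-v|$. Otherwise $P_v=|\kappa_v||E-v|/|\kappa_v-\kappa|\ge\frac13|E-v|$. So the series converges locally uniformly off the curve, and
\begin{equation}\label{eq:sum}
\sum_n|e_n(\kappa)|\le3\qquad\text{if $U$ and $E$ are at distance at least $1$ from $[0,\infty)$.}
\end{equation}

i) Let $E\in\mathcal S$. Since $\kappa_v^2-\kappa^2=E-v$, Stirling's formula gives
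\[
\exp\sum_n\big(e_n(\kappa)+e_n(-\kappa)\big)=\lim_{M\to\infty}\frac{\prod_{n<M}(n+\frac12-E)}{\exp\int_0^M\log(v-E)\,dv}=\frac{\sqrt{2\pi}\,e^{E-E\log(-E)}}{\Gamma(\frac12-E)} .
\]
The remaining factors of $G_0(\kappa)G_0(-\kappa)$ multiply to $e^{\ii\pi E+E\log(-E)-E}$. This proves \eqref{eq:GG}. The identity continues $G_0$ across the curve and identifies its zeros.

ii) We have $\arg\kappa_v\to\frac\pi2$ as $v\to\infty$. So for large $\kappa$ in the sector, $P_v\ge c|U-v|$ for all $v$, and $\sum e_n$ is bounded by \eqref{eq:en}. Also $E\log(\kappa+\sqrt U)=E\log\kappa-\sqrt U\kappa+O(1)$.

iii) By \eqref{eq:Theta2},
\[
\frac{G(-\kappa)}{G(\kappa)}=\exp\Big(2\Theta(\kappa)+\sum_{n\notin K}\big(e_n(-\kappa)-e_n(\kappa)\big)\Big).
\]
By \eqref{eq:sum}, the last sum has modulus at most $6$ on $\Sigma$ and on $|\kappa|\le4r$. It vanishes at $0$, so Schwarz's lemma completes the proof.
\end{proof}

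We can now give a criterion for the Wronskian not to vanish.

\begin{prop}\label{prop:crit}
Let $x=\Phi(U)$ lie in the closed first quadrant. If there is an $(A,L)$-admissible tripod for $U$ with $L\ge L_0(A)$, then $\He_\lambda(x)\ne0$.
\end{prop}

\begin{proof}
Suppose that $\He_\lambda(x)=0$. Then $\Wr[\varphi_k:k\in K]$ vanishes at $x$. So there is a nonzero functional $f\mapsto\sum_{s<\ell}c_sf^{(s)}(x)$ that annihilates $\varphi_k$ for all $k\in K$. Apply it, in the variable $z$, to the three terms of \eqref{eq:con1}. We obtain entire functions of $E$ with
\[
y_1=y_2+y_3 .
\]
The function $y_3$ vanishes at $n+\frac12$ for all $n\ge0$, and $y_1$ vanishes at $k+\frac12$ for $k\in K$. Hence all three vanish at the latter points. Moreover $y_1\not\equiv0$, because a nonzero functional of this form cannot annihilate $e^{-z^2/4}$ times every polynomial.

Let $S_1,S_2,S_3$ be the components of $\Cset\setminus\Sigma$ that contain the directions $0,\frac{3\pi}4,\frac{3\pi}2$ at infinity. Cut $\kappa^{1/2}$ along the arc between $S_3$ and $S_1$, and define
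\[
F(\kappa)=\frac{\kappa^{1/2}}{G(\kappa)}\times\begin{cases}y_1(E),&\kappa\in S_1,\\ y_2(E),&\kappa\in S_2,\\-y_3(E),&\kappa\in S_3.\end{cases}
\]
The curve $\{-\kappa_v\}$ avoids $\Sigma$ by (T2) and has limiting direction $\frac{3\pi}2$, so it lies in $S_3$. Therefore every zero of $G$ is cancelled, and $F$ is analytic off $\Sigma$ and bounded on bounded sets.

The jumps of $F$ on the three arcs are $\pm\kappa^{1/2}/G$ times $y_1-y_2=y_3$, $y_2+y_3=y_1$ and $y_1-y_3=y_2$. In the last case we used the change of sign of $\kappa^{1/2}$. The negative of each arc lies in the opposite sector, as its limiting direction shows. Thus
\begin{equation}\label{eq:Fjump}
|F_+(\kappa)-F_-(\kappa)|=|G(-\kappa)/G(\kappa)|\,|F(-\kappa)|\qquad\text{on }\Sigma\setminus\{0\}.
\end{equation}

We claim that $y_j=O(|\kappa|^{\ell-3/2}|G_0(\kappa)|)$ at infinity in $S_j$. In $S_1$ this follows from Lemma \ref{lem:growth} with $z=x$, and Lemma \ref{lem:G} ii). In $S_2$ apply Lemma \ref{lem:growth} with $(-\kappa,-x)$ in place of $(\kappa,z)$, where $\log(-\kappa)=\log\kappa-\ii\pi$. In $S_3$ apply it with $(-U,\ii\kappa,-\ii x)$ in place of $(U,\kappa,z)$, where $\arg(\ii\kappa)=\arg\kappa-\frac{3\pi}2$. This gives
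\[
y_3=O\Big(|\kappa|^{\ell-3/2}\,\big|e^{\ii\pi E/2-E\log(\ii\kappa)+E/2-x\kappa}/\Gamma(\tfrac12-E)\big|\Big),
\]
which is the claim, by \eqref{eq:GG} and Lemma \ref{lem:G} ii) at $-\kappa$. In each case the angular conditions hold by (T2), and the sign conditions hold because $\Re x,\Im x\ge0$.

It follows that $F=O(1/\kappa)$. By \eqref{eq:Fjump}, Lemma \ref{lem:G} iii) and (T3), Lemma \ref{lem:vanish} applies to $F(r\kappa)$. So $F=0$, which contradicts $y_1\not\equiv0$.
\end{proof}

\subsection{Construction of the tripods}

The following tripod depends only on a point $U\in\Hset$. Put $T=\Im U$ and
\[
p(u)=\frac{(u-U)(u-\bar U)}{\sqrt u},\qquad \Xi(\kappa)=\int_0^\kappa p(E+t^2)\,dt,\qquad E=U-\kappa^2\in\Hset .
\]

\begin{lem}\label{lem:traj}
Suppose that $\kappa\ne0$, $\Im E\ge0$, $E\ne0$ and $\Re\Xi(\kappa)=0$. Then $\Im E>0$. Moreover, $0$ and $\kappa$ are joined in $\mathcal T=\{t:E+t^2\in\Hset\}$ by an arc along which $p(E+t^2)\,dt$ is purely imaginary and of constant sign.
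\end{lem}

\begin{proof}
Consider the odd harmonic function $\Omega(t)=\Re\int_0^tp(E+s^2)\,ds$ on $\mathcal T$. Its only critical points are $\pm\kappa$, and four arcs of its zero set meet at each of them. By the maximum principle, the zero set contains no closed curve. At infinity the integral is asymptotic to $\pm t^4/4$. So exactly four zero arcs go to infinity, two in the first quadrant and two in the third. Along $\partial\mathcal T$, parametrized by the real variable $u=E+t^2$, we have
\begin{equation}\label{eq:dOmega}
\frac{d\Omega}{du}=|u-U|^2\,\Re\frac1{2t\sqrt u}.
\end{equation}

Suppose that $E$ is real. Then $\mathcal T$ consists of the first and third quadrants, and we may take $\kappa$ in the first. By \eqref{eq:dOmega}, the zeros of $\Omega$ on the boundary of this quadrant form the segment where $u$ lies between $0$ and $E$. At least two of the four arcs from $\kappa$ end on this segment. With it they bound a domain on whose boundary $\Omega=0$, which is impossible.

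So $\Im E>0$, and $\mathcal T$ is the simply connected domain between the two branches of a hyperbola. On the branch in the fourth quadrant $\Re(t\sqrt u)>0$ for $u\ne0$. By \eqref{eq:dOmega}, $\Omega$ has at most one zero on each branch. At most one zero arc ends at such a point. For $u\ne0$ this holds because the tangential derivative is nonzero. At $u=0$ use the coordinate $\sqrt u$, in which $\Omega$ has nonzero gradient and $\mathcal T$ is a quadrant.

The zero set therefore has at most six ends. If $\kappa$ and $-\kappa$ were in different components, it would have at least eight. So they are joined by a unique zero arc. This arc is invariant under $t\mapsto-t$, and hence passes through $0$. Since $p\ne0$ in its interior, the imaginary part of the integral is strictly monotone along it.
\end{proof}

\begin{lem}\label{lem:tripod}
The set $\Sigma=\{\kappa:E\in\Hset,\ \Xi(\kappa)\in\ii[0,\infty)\}$ is a tripod. Its limiting directions are $\frac\pi2,\pi,\frac{7\pi}4$, and $\Im E\to0$ along the first two arcs. It satisfies \textup{(T1)} with an absolute $A$ and with $r=c_1\sqrt T$, where $c_1<\frac14$ is absolute.
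\end{lem}

\begin{proof}
Integration gives
\begin{equation}\label{eq:Xi}
\Xi=\frac{Q(E)}2\log\frac{\sqrt U+\kappa}{\sqrt U-\kappa}+\kappa\sqrt U\Big(\frac{3E}8+\frac U4-\Re U\Big),\qquad Q(E)=\frac{3E^2}8-E\Re U+|U|^2 .
\end{equation}
The domain $\{\kappa:E\in\Hset\}$ is simply connected. On its boundary $\Re\Xi$ does not vanish, by Lemma \ref{lem:traj}, and it tends to $\pm\infty$ at $E=0$. In the end of the domain that contains the second quadrant,
\begin{equation}\label{eq:Xiinf}
\Xi=\tfrac{\ii\pi}2Q(E)+O(\kappa)\sim\tfrac{3\pi\ii}{16}\kappa^4 .
\end{equation}
So at most one zero arc of $\Re\Xi$ goes to infinity in each of the directions $\frac\pi2,\frac{3\pi}4,\pi$ and their opposites, and none in any other direction. For $|\kappa|^2\le T/2$,
\begin{equation}\label{eq:Xi0}
\Xi=-\tfrac23p'(U)\kappa^3\big(1+O(|\kappa|^2/T)\big).
\end{equation}
Thus six zero arcs leave the origin. As there are no closed zero curves, these arcs are disjoint, contain no other critical point, and make up the whole zero set.

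Along each arc $\Im\Xi$ is strictly monotone. By \eqref{eq:Xiinf} and oddness, it is positive exactly on those with directions $\frac\pi2,\pi,\frac{7\pi}4$. The other three form $-\Sigma$. On the first two, \eqref{eq:Xiinf} gives $\Im Q(E)=O(\kappa)$, so $\Im E\to0$.

By \eqref{eq:Xi0}, the function $\chi=(-3\Xi/(2p'(U)))^{1/3}$ has the properties in (T1) if $c_1$ is small. By \eqref{eq:Xi}, the fifth derivative of $\Xi$ is a rational function of bounded degree. A line meets the domain in at most two intervals. On each of them, by Rolle's theorem, $\Re\Xi$ vanishes either identically or a bounded number of times. Crofton's formula now gives the length bound.
\end{proof}

\begin{prop}\label{prop:quad}
There is $C_1\ge1$ such that $\He_\lambda(x)\ne0$ whenever $\Re x\ge a^*(v_0)+C_1$ and $\Im x\ge b^*(v_0)+C_1$ for some $v_0\in[0,h]$.
\end{prop}

\begin{proof}
Let $C_1=2\delta$, with $\delta$ large. In this proof we measure $u$, $U$ and $E$ from the point $v_0+\ii$. This does not change \eqref{eq:Theta} or the relation $E=U-\kappa^2$. The new upper half-plane is at distance $1$ from the cut of $\Phi$. By \eqref{eq:holder},
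\begin{equation}\label{eq:signs}
\Re(x-\Phi(u))\ge\delta\quad(u\le0),\qquad\Im(x-\Phi(u))\ge\delta\quad(u\ge0).
\end{equation}
Since $\Phi\sim2\sqrt u$, the argument of $\Phi-x$ increases by $\frac{3\pi}2$ along the real axis and by $\frac\pi2$ along a large semicircle. So $\Phi-x$ has exactly one zero $U$ in $\Hset$. By \eqref{eq:holder} and \eqref{eq:signs}, $T=\Im U\ge c\delta^2$.

Write $x-\Phi=pm$. The function $m$ is analytic in $\Hset$, continuous up to the boundary, and tends to $0$ at infinity. On the real axis, the two inequalities \eqref{eq:signs} combine into
\begin{equation}\label{eq:m}
\Im m(u)\ge\delta\,\frac{|u|^{1/2}}{|u-\bar U|^2}.
\end{equation}
The right side is subharmonic and tends to $0$ at infinity, so \eqref{eq:m} holds throughout $\Hset$.

Let $\Sigma$ be the tripod of Lemma \ref{lem:tripod}. It satisfies (T1) and (T2). For $\kappa\in\Sigma\setminus\{0\}$, compute \eqref{eq:Theta} along the arc of Lemma \ref{lem:traj}. There $p\,dt=\ii|p||dt|$, because $\Im\Xi(\kappa)>0$. With $u=E+t^2$, \eqref{eq:m} gives
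\[
-\Re\Theta(\kappa)=\int\Im m(u)\,|p(u)|\,|dt|\ge\delta\int\frac{|u-U|}{|u-U|+2T}\,|dt| .
\]
The part of the arc in $|t|\le|\kappa|/2$ has length at least $|\kappa|/2$, and on it $|u-U|=|t^2-\kappa^2|\ge\frac34|\kappa|^2$. Hence
\[
-\Re\Theta(\kappa)\ge\frac\delta6\,\frac{|\kappa|^3}{|\kappa|^2+T}.
\]
This is (T3) with $L=c\delta\sqrt T\ge c\delta^2$. For large $\delta$, Proposition \ref{prop:crit} applies.
\end{proof}

Proposition \ref{prop:quad} says nothing about strips along the coordinate axes. There a nearly straight tripod suffices.

\begin{prop}\label{prop:axis}
There is $\varepsilon\in(0,1)$ such that $\He_\lambda(\alpha+\ii\beta)\ne0$ whenever $\delta\ge1/\varepsilon$, $0\le\alpha\le\varepsilon\delta$ and $\beta\ge b^*(0)+\delta$.
\end{prop}

\begin{proof}
On the negative axis $\Phi$ is purely imaginary, and it runs from $\ii b(0)$ to $\ii\infty$. Choose $R>0$ with $\Phi(-R)=\ii\beta$. By \eqref{eq:holder}, $R\ge c\delta^2$. Write $\ii\beta-\Phi(u)=(u+R)m(u)$. On both sides of the cut $\Im m\ge\delta/(u+R)$, so the maximum principle gives
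\[
\Im m(u)\ge\frac\delta{|\sqrt u+\ii R^{1/2}|^2}\ge\frac\delta{2(|u|+R)},\qquad u\in\mathcal S .
\]
Let $Y$ consist of the rays with directions $\frac\pi2,\frac{7\pi}6,\frac{11\pi}6$. For $\zeta\in Y$ put
\[
\Theta_0(\zeta)=\int_0^\zeta\big(\ii\beta-\Phi(-R-\zeta^2+t^2)\big)dt=-\zeta^3\int_0^1(1-s^2)\,m\big(-R-(1-s^2)\zeta^2\big)\,ds,
\]
with upper boundary values on the cut. Since $\zeta^3=-\ii|\zeta|^3$,
\begin{equation}\label{eq:Theta0}
-\Re\Theta_0(\zeta)\ge\frac\delta6\,\frac{|\zeta|^3}{|\zeta|^2+R}.
\end{equation}

We now perturb from $\ii\beta$ to $x=\alpha+\ii\beta$. We have $m(-R)=\ii\mu$ with $\mu\ge\delta/(4R)$. Since $\Im m>0$ on $|u+R|<R$, Schwarz's lemma and Cauchy's estimate give
\begin{equation}\label{eq:lin}
\Phi'(u)=-\ii\mu\big(1+O(|u+R|/R)\big),\qquad|u+R|\le R/4 .
\end{equation}
By Rouch\'e's theorem there is $U$ with $\Phi(U)=x$ and $|U+R|\le2\alpha/\mu\le8\varepsilon R$.

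Put $r=c_2R^{1/2}$. We choose $c_2$ small, and then $\varepsilon$ small in terms of $c_2$. Let $\Sigma$ coincide with $Y$ in $|\kappa|\le4r$. Its outer part consists of the points
\[
\kappa=\zeta\big(1+(U+R-\ii)/\zeta^2\big)^{1/2}=\zeta\big(1+O(\varepsilon/c_2^2)\big),\qquad\zeta\in Y,\ |\zeta|\ge5r,
\]
at which $E=-R-\zeta^2+\ii$. Join the two parts by three segments, which are nearly radial. Then $\Sigma$ satisfies (T2), and it satisfies (T1) with $\chi(\kappa)=\kappa$ and an absolute $A$.

For $|\kappa|\le6r$, \eqref{eq:lin} gives $\Theta=-\frac23\ii\mu\kappa^3(1+O(c_2^2))$. So $\Re\Theta\le-\frac13\mu|\kappa|^3$ on this part of $\Sigma$. On the outer part, integrate \eqref{eq:Theta} from $0$ to $\zeta$ and then from $\zeta$ to $\kappa$. By \eqref{eq:holder}, the first piece is $\Theta_0(\zeta)+O((\alpha+1)|\zeta|)$. On the second piece, \eqref{eq:lin} shows that the integrand is $O(|x-\Phi(-R+\ii)|)=O(\alpha+1)$. Therefore
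\[
\Theta(\kappa)=\Theta_0(\zeta)+O(\varepsilon\delta|\zeta|).
\]
For small $\varepsilon$ the error is at most half of the right side of \eqref{eq:Theta0}. So (T3) holds with $L\ge c\,c_2^3\,\delta R^{1/2}$. This exceeds $L_0(A)$ if $\varepsilon$ is small, and Proposition \ref{prop:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The polynomial $\He_\lambda$ is real and has definite parity, so it suffices to consider a zero $\alpha+\ii\beta$ with $\alpha,\beta\ge0$. Put $C_2=C_1/\varepsilon$. We have
\begin{equation}\label{eq:top}
\beta<b^*(0)+C_2 .
\end{equation}
For $\alpha\ge C_1$ this is Proposition \ref{prop:quad} with $v_0=0$, and for $\alpha\le C_1$ it is Proposition \ref{prop:axis}.

The Wronskian of the conjugate partition is a constant multiple of $\He_\lambda(\ii x)$, see \cite{FHV}. Its profile is $1-\sigma_\lambda(h-v)$, so conjugation exchanges $a(v)$ with $b(h-v)$. Thus \eqref{eq:top} also gives $\alpha<a^*(h)+C_2$.

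Let $v$ be the least point of $[0,h]$ with $a^*(v)\ge\alpha-C_2$. If $v=0$, then $\beta<b^*(v)+C_2$ by \eqref{eq:top}. If $v>0$, then $\alpha=a^*(v)+C_2$ by continuity, and the same inequality follows from Proposition \ref{prop:quad}. In both cases the zero is within $\sqrt2\,C_2$ of $\cD_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:box}]
At time $v$ the walk along the rim is at distance $\int_0^v(1-\sigma)$ from the left edge of the diagram and at distance $\int_v^h\sigma$ from the top. This point belongs to a closed box of $\lambda$, in row $i$ and column $j$ say. The two distances are then at most $j$ and $i$. The kernels in \eqref{eq:ab} decrease with $|s-v|$, so $a^*(v)\le2\sqrt j$ and $b^*(v)\le2\sqrt i$.
\end{proof}

\section{Zeros of Wronskians of large Young diagrams}

In this section we derive Theorem \ref{thm:limit} from Theorem \ref{thm:main}. The first step is to see that, far from the zeros, the potential \eqref{eq:V} is nearly the inverse function of $\Phi$.

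\begin{lem}\label{lem:inverse}
If $|x|\ge C\sqrt h$ and $|\arg x-\frac\pi4|\le\frac\pi8$, then $V_\lambda(x)=\frac14x^2+O(h)$ and $\Phi(V_\lambda(x))=x+O(1/|x|)$.
\end{lem}

\begin{proof}
For $M\subset\{0,\dots,h\}$ and $k\in\{0,\dots,h\}\setminus M$, put
\[
\gamma_M=\big(\log\Wr[\varphi_j:j\in M]\big)',\qquad V_M=\tfrac14x^2-2\gamma_M',\qquad w_{M,k}=\gamma_M-\gamma_{M\cup\{k\}} .
\]
Then $V_K=V_\lambda$. Crum's formulas say that $w=w_{M,k}$ satisfies
\begin{equation}\label{eq:ric}
w^2-w'=V_M-k-\tfrac12,\qquad w^2+w'=V_{M\cup\{k\}}-k-\tfrac12 .
\end{equation}
Each of these Wronskians has $O(h^2)$ zeros, all of size $O(\sqrt h)$ by Corollary \ref{cor:box}. So $V_M=\frac14x^2+O(h)$ for $|x|\ge C\sqrt h$. Adding the equations \eqref{eq:ric}, and using $w\sim x/2$ at infinity, gives $w=\frac x2+O(h/|x|)$. After enlarging $C$, Cauchy's estimate gives $w'=O(1)$.

If neither $k$ nor $k+1$ is in $M$, Crum's formulas also give the superposition rule
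\[
\xi:=\gamma_{M\cup\{k+1\}}-\gamma_{M\cup\{k\}}=\frac1{w_{M,k}+w_{M\cup\{k\},k+1}} .
\]
Indeed, $\xi'=\xi(w_{M,k}+w_{M,k+1})-1$ by \eqref{eq:ric}, and $w_{M\cup\{k\},k+1}=w_{M,k+1}-\xi'/\xi$.

Pass from $K$ to $K+1$ by raising the elements one at a time, starting with the largest. Each move changes the potential by $-2\xi'=O(1/h)$. So all the potentials involved are $V_\lambda+O(1)$. By \eqref{eq:ric}, the move of $k$ has $\xi=1/(2\sqrt{V_\lambda-k})+O(|x|^{-3})$.

Finally, $\He_{k+1}'=(k+1)\He_k$ implies $\gamma_{\{0\}\cup(K+1)}=\gamma_K-\frac x2$. Therefore
\[
x=2w_{K+1,0}-2(\gamma_{K+1}-\gamma_K)=2\sqrt{V_\lambda}-\sum_{k\in K}\frac1{\sqrt{V_\lambda-k}}+O(1/|x|).
\]
Replacing the sum by the integral in \eqref{eq:Phi} costs $O(h|x|^{-3})=O(1/|x|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $\Phi$, $a$, $b$ now belong to $\sigma$, with $h=1$. The functions \eqref{eq:Phi} of the rescaled profiles converge to $\Phi$ pointwise in $\Hset$. By \eqref{eq:holder}, they converge locally uniformly in $\overline\Hset$. Hence $\cD_{\lambda^{(N)}}/\sqrt{h_N}\to\cD_\sigma$ in the Hausdorff metric, and i) follows from Theorem \ref{thm:main}.

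Suppose that $\sigma$ is non-increasing. Then $1-\sigma$ is a.e.\ the distribution function of a probability measure $\mu$ on $[0,1]$, and
\[
\Phi(u)=2\int\sqrt{u-v}\,d\mu(v).
\]
So $a$ is non-decreasing, $b$ is non-increasing, and $\partial\cD_\sigma$ is the curve $\pm a\pm\ii b$. On $\Hset$ we have $\Re\Phi'>0>\Im\Phi'$. Consequently $\Phi$ is injective on $\Hset$, and both $\Re\Phi(v+\ii s)$ and $\Im\Phi(v+\ii s)$ increase strictly with $s$. It follows that $\Phi(\Hset)$ is disjoint from $\cD_\sigma$.

Assume that the conclusion of ii) fails. By symmetry, there are a subsequence and an open disc $B$, centred on $\Phi([0,1])$, that contains no point of $Z_N$. Consider the rescaled potentials
\[
h_N^{-1}V_{\lambda^{(N)}}\big(\sqrt{h_N}\,x\big)=\frac{x^2}4+\frac{\ell_N}{h_N}+\frac2{h_N^2}\sum_{z\in Z_N}\frac1{(x-z)^2}.
\]
The sum is taken with multiplicity and has at most $h_N^2$ terms. By i), these functions are eventually bounded on each compact subset of the domain $\Phi(\Hset)\cup B$. So a further subsequence converges there to an analytic function $V$.

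By Lemma \ref{lem:inverse} and the injectivity of $\Phi$, we have $V(\Phi(u))=u$ for large $u$ near the imaginary axis. This identity extends to $\Hset$, and by continuity to an interval of $(0,1)$ that $\Phi$ maps into $B$. The zeros of $V'$ are isolated. So on a smaller interval $J$ the function $\Phi$ is a local inverse of $V$, and $a$ is real analytic on $J$.

Abel's inversion formula reads
\[
\int_0^v(1-\sigma)=\frac1\pi\int_0^v\frac{a(s)\,ds}{\sqrt{v-s}} .
\]
Split the last integral at $v_1\in J$, and substitute $s=v_1+(v-v_1)t$ in the second part. Both parts are then seen to be analytic for $v\in J$, $v>v_1$. So $\sigma$ agrees a.e.\ with an analytic function on an interval. This proves ii).

For iii), approximate $\sigma$ in $L^1$ by non-increasing profiles with dense sets of jumps. Their boundary curves converge uniformly to that of $\sigma$, as in the first paragraph. Each of them is the limit profile of a sequence of partitions, obtained by approximating its rim by lattice paths, and ii) applies to this sequence. A diagonal choice gives the required sequence.
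\end{proof}

\begin{remark}\label{rem:inverse}
In case ii) the measure $\mu$ has full support, so $a$ and $b$ are strictly monotone. Then $\Phi$ is the conformal map of $\Hset$ onto the part of the open first quadrant outside $\cD_\sigma$ that sends $0,1,\infty$ to the three corners. The outline of the zeros thus determines $\Phi$, and Abel's formula recovers the limit shape of the Young diagrams.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adler} V.~E. Adler, \emph{A modification of Crum's method}, Theoret. Math. Phys. \textbf{101} (1994), 1381--1386.

\bibitem{Bertola} M.~Bertola, \emph{On the location of poles for the Ablowitz--Segur family of solutions to the second Painlev\'e equation}, Nonlinearity \textbf{25} (2012), 1179--1185.

\bibitem{Buckingham} R.~Buckingham, \emph{Large-degree asymptotics of rational Painlev\'e-IV functions associated to generalized Hermite polynomials}, Int. Math. Res. Not. (2020), 5534--5577.

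\bibitem{BM} R.~Buckingham and P.~D. Miller, \emph{Large-degree asymptotics of rational Painlev\'e-IV solutions by the isomonodromy method}, Constr. Approx. \textbf{56} (2022), 233--443.

\bibitem{Clarkson} P.~A. Clarkson, \emph{The fourth Painlev\'e equation and associated special polynomials}, J. Math. Phys. \textbf{44} (2003), 5350--5374.

\bibitem{Crum} M.~M. Crum, \emph{Associated Sturm--Liouville systems}, Quart. J. Math. Oxford \textbf{6} (1955), 121--127.

\bibitem{David} G.~David, \emph{Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe}, Ann. Sci. \'Ecole Norm. Sup. \textbf{17} (1984), 157--189.

\bibitem{DVZ} P.~Deift, S.~Venakides and X.~Zhou, \emph{New results in small dispersion KdV by an extension of the steepest descent method for Riemann--Hilbert problems}, Int. Math. Res. Not. (1997), 285--299.

\bibitem{HTF} A.~Erd\'elyi, W.~Magnus, F.~Oberhettinger and F.~G. Tricomi, \emph{Higher Transcendental Functions}, Vol.~II, McGraw-Hill, 1953.

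\bibitem{FHV} G.~Felder, A.~D. Hemery and A.~P. Veselov, \emph{Zeros of Wronskians of Hermite polynomials and Young diagrams}, Physica D \textbf{241} (2012), 2131--2137.

\bibitem{GFGU} M.~\'A. Garc\'ia-Ferrero and D.~G\'omez-Ullate, \emph{Oscillation theorems for the Wronskian of an arbitrary sequence of eigenfunctions of Schr\"odinger's equation}, Lett. Math. Phys. \textbf{105} (2015), 551--573.

\bibitem{GGM} D.~G\'omez-Ullate, Y.~Grandati and R.~Milson, \emph{Rational extensions of the quantum harmonic oscillator and exceptional Hermite polynomials}, J. Phys. A \textbf{47} (2014), 015203.

\bibitem{GG} C.~Grosu and C.~Grosu, \emph{The expansion of Wronskian Hermite polynomials in the Hermite basis}, SIGMA \textbf{17} (2021), 003.

\bibitem{Krein} M.~G. Krein, \emph{On a continual analogue of a Christoffel formula from the theory of orthogonal polynomials}, Dokl. Akad. Nauk SSSR \textbf{113} (1957), 970--973.

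\bibitem{KM} A.~B.~J. Kuijlaars and R.~Milson, \emph{Zeros of exceptional Hermite polynomials}, J. Approx. Theory \textbf{200} (2015), 28--39.

\bibitem{LL} P.~D. Lax and C.~D. Levermore, \emph{The small dispersion limit of the Korteweg--de Vries equation. I}, Comm. Pure Appl. Math. \textbf{36} (1983), 253--290.

\bibitem{MR} D.~Masoero and P.~Roffelsen, \emph{Roots of generalised Hermite polynomials when both parameters are large}, Nonlinearity \textbf{34} (2021), 1663--1732.

\bibitem{Oblomkov} A.~A. Oblomkov, \emph{Monodromy-free Schr\"odinger operators with quadratically increasing potentials}, Theoret. Math. Phys. \textbf{121} (1999), 1574--1584.

\bibitem{Zhou} X.~Zhou, \emph{The Riemann--Hilbert problem and inverse scattering}, SIAM J. Math. Anal. \textbf{20} (1989), 966--986.

\end{thebibliography}

\end{document}
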